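# Dynamic Planar Convex Hull: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brodal and Jacob showed that a planar set of $n$ points can be maintained in $O(n)$ space with amortized $O(\log n)$ time per insertion and deletion, and $O(\log n)$ time per extreme point, tangent and neighboring-point query. This article gives a short proof of their theorem. The main step is a new analysis of the classical hull tree: with finger searches, building it on $m$ sorted points and deleting $d$ of them takes $O(m\log\log m+d\log m)$ time. With this bound, deletion-only structures can be rebuilt from scratch, and no data structure for merging hulls is needed.

**Keywords:** dynamic convex hull, amortized analysis, finger searches, logarithmic method

## 1 Introduction

The convex hull of $n$ given points in the plane can be found in $O(n\log n)$ time [Gra72]. In the dynamic problem, points are inserted and deleted. One update can change almost the entire hull, so the goal is to answer queries about the hull without listing it. The standard queries ask for an extreme point in a given direction, for the tangents through a given point, and for the neighbors of a given hull vertex.

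We give a new proof of the following result of Brodal and Jacob [BJ02, JB19].

**Theorem 1.** *A set of points in the plane can be maintained deterministically in $O(n)$ space, where $n$ is its current size, so that insertions and deletions take amortized $O(\log n)$ time, and extreme point, tangent and neighboring-point queries take worst-case $O(\log n)$ time.*

The same authors prove a matching lower bound as a separate theorem, which is not revisited here.

### 1.1 Previous Work

Overmars and van Leeuwen [OvL81] introduced the hull tree and obtained $O(\log^2 n)$ time per update. Preparata [Pre79] handled insertions alone in $O(\log n)$ time. For deletions alone, Chazelle [Chz85] and Hershberger and Suri [HS92] observed that points only move upward in the hull tree, which gives total time $O(m\log m)$ for $m$ points.

Chan [Cha01] combined deletion-only structures, the logarithmic method [BS80], an interval tree and bootstrapping. He obtained amortized update time $O(\log^{1+\varepsilon}n)$ with logarithmic queries. Brodal and Jacob [BJ00] and Kaplan, Tarjan and Tsioutsiouliklis [KTT01] reduced the update time to $O(\log n\log\log n)$. The bottleneck in [BJ00] is a deletion-only structure that needs $O(m+d\log m\log\log m)$ time for $d$ deletions from $m$ sorted points.

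We know of no proof of Theorem 1 other than that of [BJ02, JB19]. The recent, simpler structure of van der Hoog, Reinstädtler and Rotenberg [HRR26] is stated with update time $O(\log n\log\log n)$ and query time $O(\log^2 n)$.

### 1.2 Relation to Previous Work

The outer framework used here is inherited. The interval tree with secondary structures, its use for tangent queries, and bootstrapping are due to Chan. The degree $\log n$ and the two bootstrapping steps starting from Preparata's structure are as in [JB19]. Two parts are different.

First, most of [JB19] is devoted to merging two overlapping, shrinking hulls in constant amortized time per point. This needs separation certificates, shortcuts, suspended searches, and a further mechanism for linear space. We use none of these. The logarithmic method already spends $O(\log\log n)$ time per point on merging sorted lists. It therefore suffices to move the factor $\log\log m$ in the bound of [BJ00] from the deletions to the construction, and we show that a hull tree with finger searches does so. Speeding up the bridge search in a hull tree is an old idea (compare [BJ00, KTT01]). The contribution is the analysis in Section 5.

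Second, [JB19] controls the cost of the interval tree through chunks, lazy and forced moves, witnesses and barrier levels. We keep almost all vertices out of the interval tree, in buckets that are discarded wholesale. The tree then sees amortized $O(1)$ changes per update and can carry them out directly.

### 1.3 Structure of the Article

Section 2 fixes the setting. Section 3 states the deletion-only bound and derives Theorem 1 from it. Section 4 describes the hull tree, and Section 5 proves the bound. Section 6 treats equal $x$-coordinates, and Section 7 lists open problems.

## 2 Problem Specification

### 2.1 Chains and Slopes

Until Section 6, distinct points, including query points, have distinct $x$-coordinates. Collinear points are allowed. We write $p<q$ if $p$ is to the left of $q$, and $\sigma(p,q)$ for the slope of the line $pq$. For $y<q<z$, each of the inequalities

$$\sigma(y,q)<\sigma(q,z),\qquad \sigma(y,z)<\sigma(q,z)$$

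is equivalent to $q$ lying strictly below the segment $yz$.

Let $\mathrm{UV}(P)$ be the set of vertices of the upper hull of $P$. A point $q\in P$ fails to be a vertex exactly if it lies on or below a segment $yz$ with $y,z\in P$ and $y<q<z$.

A *chain* is a set $C$ with $C=\mathrm{UV}(C)$. The *interval* $I(q)$ of $q\in C$ is the set of slopes of lines through $q$ that have no point of $C$ above them. It is closed, and its endpoints are the slopes of the edges at $q$. It is unbounded for the first and the last vertex. Every real number lies in one or two of the intervals of a nonempty chain.

### 2.2 Problem Definition

A point $z$ is *exposed* for $S$ if some non-vertical line through $z$ has no point of $S$ above it. It is then also exposed for every subset of $S$. We maintain $S$ under insertions, deletions and two queries.

- **Extreme**$(s)$ returns a point $(x,y)\in S$ maximizing $y-sx$.
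- **Tangent**$(z)$ returns the point $q>z$ of $S$ maximizing $\sigma(z,q)$, the rightmost one in case of ties, or nil if there is none. If $z$ is not exposed, it may return nil or any point of $S$ to the right of $z$.

These suffice for Theorem 1. Keep $S$ in a search tree ordered by $x$, and keep four copies of the structure, reflected in the coordinate axes. A query for an extreme point in a horizontal direction is answered by the search tree, and any other by Extreme.

The tangent points from a point $z$ outside the hull, and the neighbors of a hull vertex $z$, are the non-nil answers to Tangent$(z)$ in the copies where $z$ is exposed. Exposure can be tested as follows. If $S$ has no point on one side of $z$, then $z$ is exposed. Otherwise, $z$ is exposed exactly if Tangent$(z)$ returns a point $q$ and Extreme$(\sigma(z,q))$ is not above the line $zq$.

The next lemma guides all tangent searches.

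**Lemma 2.** *Let $z$ be exposed for $S$, let $q$ be the answer to Tangent$(z)$, and let $s=\sigma(z,q)$. Then $q\in\mathrm{UV}(S)$. In every chain $C\subseteq S$ containing $q$ we have $s\in I(q)$. If $g\in C$ and $w\in I(g)$ with $w<s$, then $g>z$ and $\sigma(z,g)>w$.*

*Proof.* A line exposing $z$ has slope at least $s$. Hence no point of $S$, on either side of $z$, is above the line $zq$. Since $q$ is the rightmost point of $S$ on this line, the first two claims follow.

The point $g$ is on or below this line, and on or above the line of slope $w<s$ through $q$. Thus $g\ge q>z$. The latter line passes strictly above $z$, so $\sigma(z,g)>w$. ∎

### 2.3 Computational Model

We work on the real-RAM. All geometric tests are signs of constant-degree polynomials in the input. Logarithms are binary, and are taken to be at least 1 in time bounds. Besides balanced search trees and B-trees, we use three standard structures.

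- **Finger trees** [HP06]. Sequences can be stored in linear space, with their lengths available in constant time. Concatenating sequences of lengths $k_1$ and $k_2$, or splitting a sequence into parts of prescribed lengths $k_1$ and $k_2$, takes amortized $O(\log(2+\min\{k_1,k_2\}))$ time.
- **Priority search trees** [McC85]. A set of $t$ intervals can be stored in $O(t)$ space with $O(\log t)$ time per update. The $k$ intervals containing a given number are reported in worst-case $O(\log t+k)$ time.
- **Insertion-only hulls** [Pre79]. The upper hull can be kept in a balanced search tree in $O(\log n)$ time per insertion. Both queries are binary searches in this tree.

## 3 Overall Data Structure

### 3.1 Deletion-Only Data Structure

The following theorem is proved in Sections 4 and 5.

**Theorem 3.** *Given $m$ points sorted by $x$-coordinate, the linked list of their upper hull vertices can be maintained under deletions in $O(m)$ space. Deleting a vertex replaces it by a possibly empty run of new vertices, which is reported. The construction and any $d$ deletions take $O(m\log\log m+d\log m)$ time in total.*

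### 3.2 Bootstrapping

A *$D$-structure* is a solution to the problem of Section 2.2 with $O(n)$ space, worst-case query time $O(\log n)$, amortized insertion time $O(\log n)$, and amortized deletion time $O(D(n))$.

**Theorem 4.** *Let $D(n)=O(n\log n)$ be nondecreasing. If there is a $D$-structure, then there is a $D'$-structure for $D'(n)=\log n+D(\log^7 n)$.*

*Proof of Theorem 1.* Preparata's structure, rebuilt after each deletion, is an $(n\log n)$-structure. Theorem 4 turns it into a $(\log^8 n)$-structure. A second application gives deletion time $O(\log n+(\log\log n)^8)=O(\log n)$. ∎

The rest of this section proves Theorem 4. Instances of the given $D$-structure are called *secondary structures*.

### 3.3 Global Rebuilding and Logarithmic Method

We divide time into phases [Ove83]. A phase that begins with $n_0$ points inserts them into an empty structure and then handles $\lfloor n_0/2\rfloor+1$ updates. Put

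$$N=\max\{16,2n_0\},\qquad b=\lceil\log N\rceil\ge4 .$$

The phase has at most $N$ insertions, including the initial ones, and some number $d\le N$ of deletions. Throughout it, $N=\Theta(n+1)$. We show that the phase needs $O(N)$ space, $O(\log N)$ time per query, and total update time

$$O\big(N\log N+d\cdot D(b^6)\big). \tag{1}$$

The first term is charged to the $\Omega(N)$ updates of the preceding phase, and it is constant for the first phase. Since $b^6\le\log^7 n$ for large $n$, this proves Theorem 4.

The set $S$ is partitioned into *blocks*. Each block has a rank, a sorted list of its points, and the structure of Theorem 3. Its upper hull vertices form its *chain*. An inserted point forms a block of rank 0. Whenever there are $b$ blocks of rank $i$, we *dissolve* them: we merge their lists, omitting deleted points, and build one block of rank $i+1$. A deletion is performed in the block containing the point.

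A block of rank $i$ accounts for $b^i$ insertions. Hence the number of ranks is at most $h=1+\lfloor\log_bN\rfloor\le b$, and at most $b^2$ blocks exist at a time. They occupy $O(N)$ space. The phase creates $O(N)$ blocks, of total size at most $Nh$. Merging costs $O(\log b)$ per point, so by Theorem 3 all work on blocks takes time

$$O(Nh\log b+d\log N)=O(N\log N).$$

Every point of $\mathrm{UV}(S)$ is on the chain of its block. It remains to answer queries on the union of these chains.

### 3.4 Interval Tree

Here and in Section 3.5 we use the following *halving rule*. Suppose an open interval $J$ contains the intervals of $M>2b^2$ vertices from at most $b^2$ chains. Sort their lower endpoints, and cut $J$ at the $\lceil M/2\rceil$-th smallest one, $w$. At most $b^2$ of these endpoints are infinite, so $w\in J$. Each of the two open parts of $J$ contains at most $M/2$ of the intervals.

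**Lemma 5.** *Suppose a family of at most $b^2$ disjoint chains, initially empty, undergoes $t=O(N)$ insertions and deletions of single points. It can be maintained in $O(N)$ space and $O(t(\log N+D(b^4)))$ total time, so that queries on its union take $O(\log N)$ time.*

*Proof.* Keep each chain in a search tree. In addition, keep a B-tree whose keys are slopes. Its internal nodes have at most $2b$ children, and at least $b$ except at the root. Each node has an open *range*. The root has range $\mathbb R$, and the keys of a node cut its range into the ranges of its children. The keys of a node are held in a search tree.

A point $q$ is stored in the secondary structure of the lowest node whose range contains $I(q)$. If this node is internal, $I(q)$ contains one of its keys. An internal node therefore stores at most $2b\cdot2b^2=4b^3\le b^4$ points.

*Updates.* An update affects the intervals of at most three points. We remove these points and then store those that remain, or are new, by searching from the root. When a leaf reaches $b^4$ points, we cut it by the halving rule and insert the new key into the B-tree. Only nodes on the path to this leaf are split. We discard the secondary structures on that path and store their points again. Each of the two new leaves receives at most $b^4/2$ points, and no other leaf receives any.

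A leaf is thus cut only after at least $b^4/2$ further insertions into it. So the tree has $O(N)$ nodes and height $O(\log N/\log b)=O(b)$, and storing a point takes $O(\log N)$ time. A cut stores $O(b^4)$ points again, which is charged to the insertions that caused it. This gives the bounds on update time and space.

*Queries.* Each query follows one path from the root and spends $O(\log b)$ time per node. Extreme$(s)$ queries the nodes whose range contains $s$ and returns the best answer. This is correct because a maximizer $q$ has $s\in I(q)$.

Tangent$(z)$ queries the secondary structure of each node it visits and remembers the best point so far. Let $\hat s$ be the slope from $z$ to that point. If there is no such point, let $\hat s=-\infty$, which we regard as belonging to every range that is unbounded below. The search continues in the child whose range contains $\hat s$, and stops if there is none.

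Let $z$ be exposed, with correct answer $q$ and $s=\sigma(z,q)$. Suppose we have just queried a node $v$ whose range contains $s$, and $q$ has not been found. Since $s\in I(q)$, the point $q$ is stored in the subtree of a child of $v$ whose range $(w,w')$ contains $s$. We claim that the search enters this child.

Certainly $\hat s\le s<w'$. If $w$ is finite, it is a key of $v$ or of an ancestor of $v$. The chain of $q$ has a point $g$ with $w\in I(g)$, and $g$ is stored at the node with key $w$ or above it. That node has been queried, so $\hat s>w$ by Lemma 2. This proves the claim, and by induction the search finds $q$. ∎

### 3.5 Buckets

The chains of the blocks may change $\Theta(Nh)$ times, which is too often for Lemma 5. We therefore pass only a few of their vertices to the interval tree.

Each rank has its own set of slopes called *walls*, initially empty. They cut $\mathbb R$ into open intervals called *buckets*, each with a secondary structure. Let $q$ be on the chain of a block of rank $i$.

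- If $I(q)$ lies inside a bucket of rank $i$, then $q$ is *short* and is stored in that bucket.
- Otherwise $I(q)$ contains a wall of rank $i$, and $q$ is *long*.

The long vertices of a block form a subchain. These subchains are kept in the structure of Lemma 5, which internally uses their own intervals. In this section, $I(q)$ always refers to the full chain of the block. The buckets of each rank are kept in a search tree, and the buckets of all ranks together in a priority search tree.

#### Queries

Extreme$(s)$ queries the interval tree and the at most $h$ buckets containing $s$, and returns the best answer. Some maximizer $q$ is on the chain of its block, and $s\in I(q)$, so one of these structures stores it.

Tangent$(z)$ first queries the interval tree. Let $\hat s$ be the slope from $z$ to the result, or $-\infty$ if the result is nil. We then query the buckets containing $\hat s$ and return the best of all answers.

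To see that this is correct, let $z$ be exposed, with answer $q$ and $s=\sigma(z,q)$. By Lemma 2, $q$ is on the chain of its block. If $q$ is long, the interval tree returns it. Otherwise $q$ is stored in a bucket $(w,w')$ containing $s$, and $\hat s\le s<w'$. If $w$ is finite, the chain of $q$ has a vertex $g$ with $w\in I(g)$. This vertex is long, so $\hat s>w$ by Lemma 2. Hence the bucket of $q$ is queried.

Both queries take $O(\log N+h\log b)=O(\log N)$ time.

#### Updates

*Deleting a vertex.* We remove it from its bucket or from the interval tree. The intervals of its two neighbors may grow. A neighbor that becomes long is moved to the interval tree. We then place the run of new vertices.

*Placing a run.* The same procedure places the chain of a new block. We treat the vertices from left to right. If the previous vertex of the run is short, the current one is either short in the same bucket or long, since their intervals share an endpoint. This is decided in constant time. For the first vertex, and after a long vertex, we search the buckets of the rank.

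*Cutting a bucket.* When a bucket reaches $b^6$ points, the halving rule gives a new wall. We discard the secondary structure and distribute its points to the two new buckets and the interval tree.

*Dissolving a rank.* We delete its long vertices from the interval tree. All its walls and buckets are discarded and replaced by one empty bucket.

#### Analysis

A point enters the chain of a given block at most once, so at most $Nh$ vertices are placed in the phase. A bucket is cut only after $b^6/2$ vertices have been placed in it. The total number of walls created is therefore

$$W\le 2Nh/b^6\le 2N/b^5 .$$

Between two dissolutions of a rank, intervals only grow and walls are only added. So a long vertex stays long until it is deleted, its rank is dissolved, or the phase ends. In the last two cases we charge it to a wall of its rank that lies in its interval. Each wall is charged at most $2b$ times. The number of insertions into the interval tree is thus at most

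$$d+2bW\le d+4N/b^4 .$$

Since $D(b^4)=O(b^4\log b)$, Lemma 5 bounds the cost of the interval tree by (1).

The buckets receive $O(Nh)$ insertions, including those caused by cuts. Each costs $O(\log b)$, which also pays for sorting and discarding. They receive at most $3d$ deletions, each costing $O(D(b^6))$.

Finally, there are $O(N)$ operations on the search trees of buckets and on the priority search tree: a constant number for each run, long vertex, wall and dissolution. Each costs $O(\log N)$.

This proves (1). Every point is in at most one secondary structure, so the space is $O(N)$. Theorem 4 follows. ∎

## 4 The Hull Tree

We turn to Theorem 3. It suffices to support the deletion of current upper hull vertices. Any other point is only marked, and is deleted as soon as it appears on the hull. When no marked vertex is left, the hull is that of the unmarked points. Each point enters the hull list at most once, so updating, scanning and reporting this list costs $O(m)$ in total.

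### 4.1 Bridge Searching

Let $A$ and $B$ be nonempty chains with $A$ to the left of $B$. Their *bridge* is the edge $(l,r)$ of the upper hull of $A\cup B$ with $l\in A$ and $r\in B$. Write $A=A_1A_2$ and $B=B_1B_2$, where $A_1$ ends with $l$ and $B_2$ begins with $r$. Then $\mathrm{UV}(A\cup B)=A_1B_2$.

**Lemma 6.** *If $A$ and $B$ are stored as finger trees, they can be split into $A_1,A_2,B_1,B_2$ in amortized time $O(\log^4(2+|A_2|+|B_2|))$.*

*Proof.* The bridge of two chains with at most $t$ points each can be found with $O(\log^2t)$ accesses, by nested binary search. For a point $y$ of the left chain, the inner search finds the tangent from $y$ to the right chain. The bridge starts to the right of $y$ exactly if $y$ has a successor strictly above this tangent.

For $t=2,4,8,\dots$, apply this to the last $t$ points of $A$ and of $B$, taking a whole chain if it is shorter. An access costs $O(\log t)$. Accept the result unless one of its endpoints is the first point of a proper suffix. If the result is accepted, all neighbors of both endpoints were taken into account, so by convexity it is the bridge of $A$ and $B$. The true bridge is found and accepted once $t\ge|A_2|+|B_2|+2$. ∎

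### 4.2 Representation

Let $L=\lceil\log m\rceil$. Place the points, in order, at the leaves of a perfect binary tree with levels $0,\dots,L$. The leaves are on level 0, and surplus leaves are empty. For a node $v$, let $P(v)$ be the set of points currently in its subtree, and let $U(v)=\mathrm{UV}(P(v))$. As in [OvL81], we store:

- at each node with two nonempty children, the bridge between their hulls;
- at each non-root node $u$, the sequence $Q(u)=U(u)\setminus U(\mathrm{parent}(u))$, here as a finger tree;
- at the root, the linked list of hull vertices.

We build the tree bottom-up. A node on level $j$ needs one application of Lemma 6 and one concatenation. The total time is $O(m+\sum_j j^4m/2^j)=O(m)$. Each point is in exactly one sequence, so the space is $O(m)$.

The *height* of a point $q$ is the highest level of an ancestor $v$ with $q\in U(v)$. The point is then a vertex at all lower ancestors too. Deleting other points never decreases its height. If a deletion increases the height, it *raises* $q$.

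### 4.3 Algorithm Delete

Let $p$ be the hull vertex to be deleted, and let $v_0,\dots,v_L$ be its ancestors, indexed by level. "Old" and "new" refer to the situations before and after the deletion. Let $R_j$ be the set of points in the new $U(v_j)$ but not in the old one. These are exactly the points whose old height is less than $j$ and whose new height is at least $j$.

**Lemma 7.** *If $q\in R_j$, then every point of the tree between $p$ and $q$ in $x$-order lies strictly below the segment $pq$.*

*Proof.* By symmetry, let $p<y<q$. Then $y\in P(v_j)$. Since deleting $p$ turns $q$ into a vertex, $q$ lies on or below a segment $pr$ with $r\in P(v_j)$ and $r>q$. It lies strictly above the segment $yr$. Hence $\sigma(p,q)\le\sigma(q,r)<\sigma(y,q)$. ∎

We will use the following consequence.

$(\ast)$ *If a raised point $q$ belongs to $P(v_i)$, then no vertex of the old $U(v_i)$ lies strictly between $p$ and $q$.*

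In particular, the new $U(v_j)$ is the old one with $p$ replaced by the run $R_j$.

The algorithm computes $R_1,\dots,R_L$ in turn as finger trees, starting from $R_0=\emptyset$. At the end it splices $R_L$ into the root list. Before step $j$ it knows the neighbors $p^-$ and $p^+$ of $p$ in the old $U(v_{j-1})$. Missing neighbors are omitted below.

If $v_j$ has no bridge, or $p$ is not an endpoint of it, then $R_j=R_{j-1}$ and nothing needs to change.

Otherwise, by symmetry, let the bridge be $(p,r)$. Then $u=v_{j-1}$ is the left child of $v_j$; let $u'$ be the right child. The point $p^+$ is the first element of $Q(u)$. Remove it from $Q(u)$, and form the chains

$$A=p^-\,R_{j-1}\,p^+,\qquad B=Q(u')\,r .$$

If $A$ is empty, then $P(u)$ has become empty. We drop the bridge and move all of $Q(u')$ to $R_j$.

If $A$ is nonempty, the new bridge has its endpoints in $A$ and $B$. Indeed, $p^-$ and $r$ remain vertices of $U(v_j)$, and by $(\ast)$ no point of $P(u)$ to the right of $p^+$ becomes one. So the new bridge is the bridge of $A$ and $B$. We apply Lemma 6, record the bridge, and set

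$$Q(u):=A_2\,Q(u),\qquad Q(u'):=B_1,\qquad R_j:=A_1B_2\setminus\{p^-,r\}.$$

In both cases, $r$ takes the role of $p^+$ in the next step.

**Lemma 8.** *Let $\delta_j$ be the number of points raised from height $j-1$ or to height $j-1$. Apart from updating the root list, the deletion takes amortized time $O\big(\sum_{j=1}^L\log^4(2+\delta_j)\big)$.*

*Proof.* The number $\delta_j$ is the size of the symmetric difference of $R_{j-1}$ and $R_j$. Every point of $A_2$ except $p^+$ is in $R_{j-1}\setminus R_j$. Every point of $B_2$ except $r$ is in $R_j\setminus R_{j-1}$. Thus $|A_2|+|B_2|\le\delta_j+2$. Besides the call to Lemma 6, step $j$ performs $O(1)$ splits and concatenations. In each of them, one part is $A_2$, $B_2$ or a single point. ∎

## 5 Analysis of the Hull Tree

Fix a sequence of $d$ deletions. A point that is never deleted is a *survivor*, and $H(q)$ denotes the final height of a survivor $q$. These notions are used only in the analysis.

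The classical argument pays one unit per raise. We can afford this for deleted points, but not for survivors, which may be raised $L$ times each. The key fact is that, in almost every deletion, survivors raised from different heights on the same side have non-overlapping ranges of heights still ahead of them.

### 5.1 Cheap Raises

Let $\lambda=\lceil6\log L\rceil$. Suppose the deletion of $p$ raises $q$ from height $a$. We call this raise *cheap* in each of the following cases.

1. The point $q$ is not a survivor. There are at most $dL$ such raises.
2. We have $a<\lambda$. There are at most $m\lambda$ such raises.
3. We have $q\in P(v_a)$. By $(\ast)$, $q$ is then a neighbor of $p$ in the old $U(v_a)$. There are at most $2dL$ such raises.

So there are $O(dL+m\log L)$ cheap raises.

Every other raise is a *right raise* if $q>p$, and a *left raise* if $q<p$. In a right raise from height $a$, the point is a survivor, $a\ge\lambda$, and its ancestor on level $a$ is the right sibling of $v_a$. We discuss right raises; left raises are symmetric.

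### 5.2 Exceptional Deletions

A deletion is *exceptional* if it performs right raises of points $q$ and $q'$ from heights $a$ and $a'$ with

$$a<a'<H(q),$$

or if it performs two such left raises.

**Lemma 9.** *There are $O(m/L^5)$ exceptional deletions.*

*Proof.* Let the deletion of $p$ be exceptional because of right raises of $q$ and $q'$ as above. Let $u$ be the ancestor of $q$ on level $a$, and let $k=a'+1$. Define

$$T(u,k)=\{y : y\text{ is a survivor in the subtree of }u\text{ and }H(y)\ge k\}.$$

This set depends only on $u$ and $k$, and it contains $q$. The node $u$ is the right sibling of $v_a$, so it lies in the subtree of $v_{a'}$. Hence all points of $T(u,k)$ lie between $p$ and $q'$.

We claim that just before the deletion, every point of $T(u,k)$ other than the rightmost one has height at most $a$.

Let $z$ be the rightmost point, and let $y$ be any other, so that $p<y<z<q'$. The points $y,z,q'$ are all vertices of the final $U(v_k)$, which gives $\sigma(z,q')<\sigma(y,z)$. Since $q'\in R_k$, Lemma 7 gives $\sigma(p,z)<\sigma(z,q')$. Together,

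$$\sigma(p,z)<\sigma(y,z),$$

so $y$ lies strictly below the segment $pz$. All three of $p,y,z$ belong to the old $P(v_{a+1})$. Thus $y$ is not in the old $U(v_{a+1})$, which proves the claim.

The deletion lifts $q\in T(u,k)$ above height $a$, the level of $u$. It is therefore either the unique deletion that lifts $z$ above this height, or the first deletion that lifts any other point of $T(u,k)$ above it. Each pair $(u,k)$ thus accounts for at most two deletions.

There are fewer than $2^{L+1-\lambda}\le4m/L^6$ nodes on levels $\lambda$ and higher, and at most $L$ values of $k$. The lemma follows. ∎

By Lemma 8, every deletion costs $O(L^5)$. All exceptional deletions together therefore cost $O(m)$.

### 5.3 Ordinary Deletions

Consider a deletion that is not exceptional. Let $c$ be its number of cheap raises. Let $n_{a,e}$ be its number of right raises from height $a$ to height $a+e$, and define $n'_{a,e}$ likewise for left raises.

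We have $\log^4(2+\delta)=O(1+\delta^{1/3})$, and the cube root is subadditive. A raise from $a$ to $a+e$ contributes only to $\delta_{a+1}$ and $\delta_{a+e+1}$. By Lemma 8, the deletion therefore costs

$$O\Big(L+c+\sum_{a,e}n_{a,e}^{1/3}+\sum_{a,e}(n'_{a,e})^{1/3}\Big). \tag{2}$$

When a survivor $q$ is raised from $a$ to $a+e$, we *charge* it $e/(H(q)-a)$. This is the fraction of its remaining ascent that it has just completed.

**Lemma 10.** *In a deletion that is not exceptional, $\sum_{a,e}n_{a,e}^{1/3}$ is at most $2L$ plus the charges for its right raises.*

*Proof.* Let $a_1<\dots<a_\rho$ be the heights from which right raises start. Put $a_{\rho+1}=L$ and $\gamma_i=a_{i+1}-a_i$, so that $\sum_i\gamma_i\le L$.

Since the deletion is not exceptional, a right raise of $q$ from $a_i$ to $a_i+e$ satisfies $H(q)\le a_{i+1}$. Hence $e\le\gamma_i$, and the raise is charged at least $e/\gamma_i$.

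For all $x\ge0$ and $\theta>0$ we have

$$x^{1/3}\le\theta x+\theta^{-1/2}.$$

The second term suffices if $x\le\theta^{-3/2}$, and the first suffices otherwise. Taking $\theta=e/\gamma_i$ gives

$$\sum_{e=1}^{\gamma_i}n_{a_i,e}^{1/3}\ \le\ \sum_{e=1}^{\gamma_i}\frac{e}{\gamma_i}\,n_{a_i,e}\ +\ \sum_{e=1}^{\gamma_i}\sqrt{\frac{\gamma_i}{e}} .$$

The first sum on the right is at most the charges for the right raises from $a_i$. The second is at most $2\gamma_i$. Summing over $i$ proves the lemma. ∎

*Proof of Theorem 3.* The charge for raising $q$ from $a$ to $a+e$ satisfies

$$\frac{e}{H(q)-a}\le\sum_{j=a}^{a+e-1}\frac1{H(q)-j}.$$

Different raises of $q$ use different indices $j$, so each survivor is charged at most $1+\frac12+\dots+\frac1L=O(\log L)$ in total.

Now sum (2) over the deletions that are not exceptional. By Section 5.1, Lemma 10 and its mirror image, the result is $O(dL+m\log L)$. The exceptional deletions, the construction and the root list add $O(m)$. Since $L=\lceil\log m\rceil$, the total is $O(m\log\log m+d\log m)$. ∎

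## 6 Dealing with Degeneracy

Collinear points have been allowed throughout. A point may also be deleted and inserted again. The two copies never share a hull tree, because deleted points are omitted when a block is built.

To allow equal $x$-coordinates, apply the shear $(x,y)\mapsto(x+\varepsilon y,y)$ to all input and query points, with a symbolic, arbitrarily small $\varepsilon>0$. Distinct points then have distinct $x$-coordinates. The shear preserves hull vertices, their adjacency, and tangents. A query direction $(\alpha,\beta)$ becomes $(\alpha,\beta-\varepsilon\alpha)$.

Every test becomes the sign of a constant-degree polynomial in $\varepsilon$. This is the sign of its lowest nonzero coefficient, and is found in constant time. Any finite execution agrees with the execution for a sufficiently small real $\varepsilon$. Hence Theorem 1 holds for arbitrary point sets.

## 7 Open Problems

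Theorem 1 does not need a bound better than $O(m\log\log m+d\log m)$ for the hull tree, and we have not determined whether $O(m+d\log m)$ holds. The analysis is amortized, so it does not address the question, raised in [JB19], of worst-case $O(\log n)$ updates.
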